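\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{\mathrm{d_{TV}}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{Short Proofs for Testing with Non-identically Distributed Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_1,\dots,p_T$ be unknown distributions on $k$ elements. Garg, Pabbaraju, Shiragur and Valiant proved that two samples from each suffice to test whether their average is uniform or $\eps$-far from uniform, once $T$ is of order $\sqrt k/\eps^2+1/\eps^4$. De Palma, Fanizza, Mowry and O'Donnell later removed the second term. We prove the optimal form of this theorem in under a page. The two samples give two independent empirical distributions, and after conditioning on one of them, the only variance to be bounded is that of a sum of independent scalars. The same lemma gives identity testing, and it gives closeness testing from three samples per distribution at the optimal i.i.d.\ rate. We also reprove the linear lower bound of Garg et al.\ for testers that pool their samples, replacing their central limit argument by an exact identity about four coin tosses.
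\end{abstract}

\section{Introduction}

Deciding whether a distribution on $k$ elements is uniform takes far fewer samples than learning it. For i.i.d.\ samples and distance $\eps$, the number needed is $\Theta(\sqrt k/\eps^2)$. The standard testers count repeated elements, and the work in analyzing them lies in bounding the variance of that count.

Garg, Pabbaraju, Shiragur and Valiant \cite{GPSV} asked what remains true when the samples are independent but come from different sources. In their model, a tester receives $c$ independent samples from each of $p_1,\dots,p_T$ and must test a property of $p_{\avg}=\frac1T\sum_t p_t$. The sources need not resemble one another.

\begin{example}
\textbf{Two readings per device:} Each of $T$ devices reports two readings. The devices may be biased in different ways, and we want to know whether the biases cancel over the whole population.
\end{example}

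With $c=1$, testing uniformity requires $T=\Omega(k)$. The main theorem of \cite{GPSV} is that $c=2$ restores sublinear testing. Our purpose is to give a simpler proof of that theorem. We then treat their identity, pooling and closeness results in the same spirit. No earlier result on distribution testing is used in any proof.

\subsection{Summary of Results}

Throughout, distributions are on $[k]=\{1,\dots,k\}$, all samples are independent, $0<\eps\le1$, and $\dtv(p,q)=\frac12\|p-q\|_1$. A norm without a subscript is Euclidean.

\begin{theorem}[Uniformity testing, proof in Section~\ref{sec:uni}]\label{thm:uni}
Let $T\ge 200\sqrt k/\eps^2$. Given $c=2$ samples from each of $p_1,\dots,p_T$, one can distinguish
\[
p_{\avg}=\Unif(k)\quad\text{versus}\quad \dtv(p_{\avg},\Unif(k))\ge\eps
\]
with success probability at least $9/10$.
\end{theorem}

This implies the main theorem of \cite{GPSV}, which assumes $T\ge\alpha(\sqrt k/\eps^2+1/\eps^4)$ for an absolute constant $\alpha$ and asks for success probability $2/3$. The rate in Theorem~\ref{thm:uni} is due to De Palma, Fanizza, Mowry and O'Donnell \cite{DFMO}, as is the rate in the next theorem. It is optimal already for identical sources \cite{Pan}. Our contribution to these two theorems is the shorter route.

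\begin{theorem}[Identity testing, proof in Section~\ref{sec:id}]\label{thm:id}
Theorem~\ref{thm:uni} holds, with the same constants, when $\Unif(k)$ is replaced by any known distribution $q$ on $[k]$.
\end{theorem}

These testers split the two samples of each source between two batches, so they use source labels. Call a tester \emph{pooled} if its output is a possibly randomized function of the multiset of all samples. Garg et al.\ showed that for some constant $\rho>0$, pooled testers with $T=\rho k$ cannot reach success probability $2/3$ at distance $0.01$. We show that $\rho=1$ works, and that no advantage at all is possible.

\begin{theorem}[Lower bound for pooled testers, proof in Section~\ref{sec:pool}]\label{thm:pool}
Let $2\le T\le k$. Given $c=2$ samples from each of $p_1,\dots,p_T$, no pooled tester distinguishes
\[
p_{\avg}=\Unif(k)\quad\text{versus}\quad\dtv(p_{\avg},\Unif(k))\ge 1/18
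\]
with success probability greater than $1/2$.
\end{theorem}

For two unknown sequences of distributions, \cite{GPSV} obtained the rate $k^{2/3}/\eps^{8/3}$ with $c=3$, and asked whether the i.i.d.\ dependence on $\eps$ can be attained. It can. The rate below matches the i.i.d.\ lower bound of \cite{CDVV}.

\begin{theorem}[Closeness testing, proof in Appendix~\ref{sec:close}]\label{thm:close}
Let $T\ge500\max\{k^{2/3}/\eps^{4/3},\ \sqrt k/\eps^2\}$. Given $c=3$ samples from each of $p_1,\dots,p_T$ and $q_1,\dots,q_T$, one can distinguish
\[
p_{\avg}=q_{\avg}\quad\text{versus}\quad\dtv(p_{\avg},q_{\avg})\ge\eps
\]
with success probability at least $4/5$.
\end{theorem}

\subsection{Future Directions}

We do not settle the question from \cite{GPSV} of whether $c=2$ suffices for closeness testing at this rate. Our third sample serves only to choose weights. Taking the weights from one of the other two samples would bias the statistic, so a further idea seems necessary.

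\section{Related Work}

Collision-based uniformity testing goes back to Goldreich and Ron \cite{GR}. Paninski \cite{Pan} proved the lower bound $\Omega(\sqrt k/\eps^2)$, and Diakonikolas, Gouleakis, Peebles and Price \cite{DGPP} showed that counting collisions attains it. The optimal rate for closeness testing was found by Chan, Diakonikolas, Valiant and Valiant \cite{CDVV}.

Our basic tool has a clear precedent for i.i.d.\ samples. Xie and Xie \cite[Proposition~1]{XX} analyze a weighted inner product of two independent differences of empirical distributions, by dominating the multinomial covariance matrix by a diagonal matrix. Lemma~\ref{lem:main} is a version of their estimate. The observation here is that this domination is all one needs, and that it holds for arbitrary sources. Conditioning on one half of a split sample is also the basis of the cross U-statistics of Kim and Ramdas \cite{KR}.

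Our weights for identity testing are the usual truncated $\chi^2$ weights (compare \cite{ADK,BW}). Those for closeness testing are a form of the flattening technique of Diakonikolas and Kane \cite{DK}, who likewise use an inverse moment of a count.

\paragraph{Beyond i.i.d.\ samples:}
The uniformity proof in \cite{GPSV} expands the variance of a collision count over quadruples of indices, sorts the terms by overlap, and then estimates an $\ell_3$ norm. Identity testing is obtained there through Goldreich's reduction \cite{Gol}. The pooled lower bound matches moments and then applies a multivariate central limit theorem and a series of Gaussian comparisons.

The closest later work is \cite{DFMO}, which also treats quantum states. It derives the optimal classical rate from a tolerant $\chi^2$ test built on an unbiased estimator, and its tool for shortening variance calculations is the Efron--Stein inequality. Our statistic is also an unbiased estimator of a multiple of the $\chi^2$-divergence, and we claim no novelty for it. We need neither an expansion over indices nor an inequality that resamples the draws one at a time: we condition once, on a whole batch. The tolerant theorem of \cite{DFMO} also follows in a few lines (Remark~\ref{rem:tol}).

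Cai, Ke and Turner \cite{CKT} test equality of group averages of heterogeneous multinomials with at least two draws per source. They prove asymptotic normality and optimal detection boundaries under regularity conditions.

\section{Uniformity testing from non-identical samples}\label{sec:uni}

Write $p=p_{\avg}$ and $u=\Unif(k)$. Let $X_t,Y_t$ be the two samples from $p_t$. Let $\hat p_X$ and $\hat p_Y$ be the empirical distributions of $(X_1,\dots,X_T)$ and $(Y_1,\dots,Y_T)$. They are independent and identically distributed, with mean $p$. The tester computes
\[
Z=\langle \hat p_X-u,\ \hat p_Y-u\rangle=\frac{\#\{(s,t):X_s=Y_t\}}{T^2}-\frac1k .
\]
The individual sources enter the analysis only through the following line. For every $v\in\R^k$,
\begin{equation}\label{eq:lin}
\Var\langle v,\hat p_X\rangle=\frac1{T^2}\sum_t\Var[v_{X_t}]\le\frac1{T^2}\sum_t\E[v_{X_t}^2]=\frac1T\sum_i p(i)\,v_i^2 .
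\end{equation}

\begin{lemma}\label{lem:main}
Let $A,B$ be i.i.d.\ random vectors in $\R^k$ with mean $\delta$. Suppose $d\in\R^k_{\ge0}$ satisfies $\Var\langle v,A\rangle\le\sum_i d_iv_i^2$ for all $v\in\R^k$. Put $Z=\langle A,B\rangle$ and $\mu=\|\delta\|^2$. Then
\[
\E Z=\mu\qquad\text{and}\qquad \Var Z\le\|d\|^2+2\|d\|\mu .
\]
Consequently, if $\theta>0$ and $\|d\|\le\max\{\mu,\theta\}/100$, then the test ``reject if $Z\ge\theta/2$'' distinguishes $\mu=0$ from $\mu\ge\theta$ with success probability at least $9/10$.
\end{lemma}

\begin{proof}
Given $A$, the variable $Z$ is linear in $B$, so it has mean $\langle A,\delta\rangle$ and variance at most $\sum_i d_iA_i^2$. Hence $\E Z=\mu$, and the law of total variance gives
\[
\Var Z\le\sum_i d_i\,\E[A_i^2]+\Var\langle\delta,A\rangle
\le\sum_i d_i(d_i+\delta_i^2)+\sum_i d_i\delta_i^2
\le\|d\|^2+2\|d\|\mu .
\]
The second step is the hypothesis with $v=e_i$ and with $v=\delta$. The third uses $d_i\le\|d\|$.

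Let $M=\max\{\mu,\theta\}$. By Chebyshev's inequality, $|Z-\mu|<M/2$ except with probability at most $4(10^{-4}+2\cdot10^{-2})<1/10$. On this event, $Z<\theta/2$ if $\mu=0$, and $Z>\mu/2\ge\theta/2$ if $\mu\ge\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
By \eqref{eq:lin}, the lemma applies to $A=\hat p_X-u$ and $B=\hat p_Y-u$, with $\delta=p-u$ and $d=p/T$. Take $\theta=\eps^2/k$. It remains to bound $\|d\|$.

\medskip\noindent\textbf{Uniform case:} Here $\mu=0$ and $\|d\|=1/(T\sqrt k)\le\theta/200$.

\medskip\noindent\textbf{Far from uniform case:} By Cauchy--Schwarz, $\|\delta\|\ge\|\delta\|_1/\sqrt k\ge\eps/\sqrt k$. Thus $\mu\ge\theta$, and
\[
\|p\|\le\frac1{\sqrt k}+\|\delta\|\le\frac{2\|\delta\|}{\eps},
\qquad\qquad
\frac1T\le\frac{\eps^2}{200\sqrt k}\le\frac{\eps\|\delta\|}{200}.
\]
Multiplying these two inequalities gives $\|d\|\le\mu/100$.
\end{proof}

\begin{remark}[The $1/\eps^4$ term]
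The variance bound of \cite{GPSV} contains the term $48\|p\|_3^3/T$. At $p=u$ this equals $48/(Tk^2)$, and making it smaller than $\theta^2$ requires $T$ of order $1/\eps^4$. The corresponding term here is $2\|d\|\mu$. It vanishes at $p=u$ because both factors of $Z$ are centered, so no cancellation has to be tracked.
\end{remark}

\section{Identity testing from non-identical samples}\label{sec:id}

To change the reference distribution, we rescale the coordinates. Products of vectors below are coordinatewise. Suppose $A,B$ are i.i.d.\ with mean $\delta$, and that some $s\in\R^k_{\ge0}$ satisfies $\Var\langle v,A\rangle\le\frac1T\sum_i s_iv_i^2$ for all $v$. For any positive weights $w_i$, Lemma~\ref{lem:main} applies to $\sqrt w\,A$ and $\sqrt w\,B$, with
\begin{equation}\label{eq:w}
Z=\sum_i w_iA_iB_i,\qquad d=\frac{ws}{T},\qquad
\mu=\sum_i w_i\delta_i^2\ \ge\ \frac{\|\delta\|_1^2}{\sum_i 1/w_i}.
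\end{equation}
The last inequality is Cauchy--Schwarz.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Take $A=\hat p_X-q$ and $B=\hat p_Y-q$, so that $\delta=p-q$ and $s=p$. Let $w_i=1/(q(i)+1/k)$ and $\theta=\eps^2$. If $p=q$, then $\mu=0$. If $\dtv(p,q)\ge\eps$, then $\mu\ge2\eps^2\ge\theta$, because $\sum_i1/w_i=2$.

Put $M=\max\{\mu,\theta\}$, so that $1\le M/\eps^2$ and $\sqrt\mu\le M/\eps$. Since $w_iq(i)\le1$ and $w_i\le k$,
\[
\|d\|\le\frac{\|wq\|+\|w\delta\|}{T}\le\frac{\sqrt k+\sqrt{k\mu}}{T}\le\frac{2\sqrt k\,M}{\eps^2T}\le\frac M{100}.
\]
Lemma~\ref{lem:main} completes the proof.
\end{proof}

\begin{remark}[Tolerant testing]\label{rem:tol}
Suppose $\gamma=\min_i q(i)>0$, and take $w_i=1/q(i)$ instead. Then $\mu=\chi^2(p\,\|\,q)$. For any $\theta>0$ and $M=\max\{\mu,\theta\}$, the same computation gives
\[
\|d\|\le\frac{\sqrt k+\sqrt{\mu/\gamma}}{T}\le\frac MT\Big(\frac{\sqrt k}{\theta}+\frac1{\sqrt{\theta\gamma}}\Big).
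\]
If $T$ is at least a large constant times the expression in parentheses, the variance bound and Chebyshev's inequality give $|Z-\mu|<M/200$ with probability at least $0.99$. Comparing $Z$ with $0.995\,\theta$ then distinguishes $\mu\le0.99\,\theta$ from $\mu>\theta$. This is the classical tolerant theorem of \cite{DFMO}.
\end{remark}

\section{Lower bound for pooling-based estimators}\label{sec:pool}

We construct two random instances, one always uniform on average and one always far from uniform, whose pooled samples have exactly the same law. The building block is a pair of coins, each described by its probability of heads.

\begin{lemma}[Building block]\label{lem:coins}
Choose a pair of coins in one of the following two ways, and toss each coin twice.
\begin{itemize}
\item \emph{Balanced:} $(\frac12,\frac12)$ with probability $\frac89$, and $(0,1)$ with probability $\frac19$.
\item \emph{Unbalanced:} $(0,\frac23)$ or $(1,\frac13)$, each with probability $\frac12$.
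\end{itemize}
The total number of heads has the same distribution in both cases.
\end{lemma}

\begin{proof}
The probabilities of $0,1,2,3,4$ heads are, in the two cases,
\begin{align*}
\tfrac89\cdot\tfrac1{16}(1,4,6,4,1)+\tfrac19(0,0,1,0,0)&=\tfrac1{18}(1,4,8,4,1),\\
\tfrac12\cdot\tfrac19(1,4,4,0,0)+\tfrac12\cdot\tfrac19(0,0,4,4,1)&=\tfrac1{18}(1,4,8,4,1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pool}]
First let $k=T$. For each $j\le\lfloor T/2\rfloor$, let $(p_{2j-1},p_{2j})$ be a pair of coins whose two faces are the elements $2j-1$ and $2j$. If $T$ is odd, let $p_T$ be the point mass at $T$. In the first random instance, the pairs are independent and balanced. In the second, they are independent and unbalanced.

The biases of a balanced pair sum to $1$, so the first instance always has $p_{\avg}=\Unif(T)$. The biases of an unbalanced pair sum to $1\pm\frac13$, so in the second instance every paired element has mass $\frac1T\pm\frac1{3T}$. Hence it always has
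\[
\dtv(p_{\avg},\Unif(T))=\frac{\lfloor T/2\rfloor}{3T}\ge\frac19 .
\]
The pooled multiset is determined by the number of heads in each pair. These numbers are independent, so by Lemma~\ref{lem:coins} the multiset has the same law in both instances.

For $k>T$, let $m=\lfloor k/T\rfloor$ and $\lambda=mT/k>1/2$. Pass each source through the following random map. With probability $\lambda$, send $i\in[T]$ to a uniform element of $\{(i-1)m+1,\dots,im\}$. Otherwise, send it to a uniform element of $\{mT+1,\dots,k\}$. This map commutes with averaging, sends $\Unif(T)$ to $\Unif(k)$, and multiplies total variation distances by $\lambda$. So the second instance is now at distance at least $1/18$. The new multiset arises by applying the map independently to each member of the old one, so the two laws still agree.

A pooled tester therefore accepts the two random instances with equal probability. If it succeeded with probability greater than $1/2$ on every input, this probability would be both greater and less than $1/2$.
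\end{proof}

\section{Conclusion}

Two samples per source give two independent copies of one empirical distribution. The variances of its linear statistics obey a bound that depends only on the average source, and that bound is enough for optimal uniformity and identity testing. Pooling discards the split into two copies, and Lemma~\ref{lem:coins} shows that a constant bias can then be hidden completely.

\appendix
\section{Closeness Testing}\label{sec:close}

We use the weighted statistic \eqref{eq:w}, with weights estimated from the third samples.

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Let $A$ be the empirical distribution of the first samples from $p_1,\dots,p_T$ minus that of the first samples from $q_1,\dots,q_T$. Define $B$ in the same way from the second samples. Applying \eqref{eq:lin} to each sequence shows that \eqref{eq:w} is available with
\[
\delta=p_{\avg}-q_{\avg},\qquad s=p_{\avg}+q_{\avg}.
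\]
Let $N_i$ be the number of occurrences of $i$ among the $2T$ third samples, and set
\[
m=\min\{k,T\},\qquad w_i=\Big(\frac1m+\frac{N_i}T\Big)^{-1},\qquad\theta=\frac{\eps^2m}{k}.
\]
If $\delta=0$, then $\mu=0$. We always have $\sum_i1/w_i=k/m+2\le3k/m$. So if $\|\delta\|_1\ge2\eps$, then $\mu\ge4\eps^2m/(3k)\ge\theta$.

Next we bound $\|d\|=\|ws\|/T$. The count $N_i$ is a sum of independent indicators with total mean $Ts_i$. Hence, when $s_i>0$,
\[
\E\frac1{1+N_i}=\int_0^1\E\big[(1-z)^{N_i}\big]\,dz\le\int_0^1e^{-zTs_i}\,dz\le\frac1{Ts_i}.
\]
Since $w_i\le T/(1+N_i)$, this gives $s_i\,\E w_i\le1$ for every $i$. Since also $w_i\le m$,
\[
\E\|ws\|^2\le m\sum_i s_i^2\,\E w_i\le m\sum_i s_i=2m .
\]
The assumption on $T$ gives $T\sqrt m=\min\{T^{3/2},T\sqrt k\}\ge500k/\eps^2$. By Markov's inequality, with probability at least $9/10$,
\[
\|d\|\le\frac{\sqrt{20m}}{T}=\frac{\sqrt{20}\,m}{T\sqrt m}\le\frac{\theta}{100}.
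\]
Condition on any third samples for which this holds. They fix $w$ and are independent of $(A,B)$, so Lemma~\ref{lem:main} applies. The test therefore succeeds with probability at least $(9/10)^2>4/5$.
\end{proof}

\end{document}
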